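\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Planar digraphs whose directed triangles meet a common face are 2-colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Neumann-Lara states that the vertices of every oriented planar graph can be partitioned into two acyclic sets. Li and Mohar proved this when a single vertex meets all directed triangles. We replace that vertex by the whole boundary of a face, of any length. We also show that any two vertices may take its place. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple, and an \emph{oriented graph} is an orientation of such a graph. An oriented graph is \emph{$2$-colourable} if its vertices can be given two colours so that no directed cycle is monochromatic. The following problem goes back to Neumann-Lara \cite{N} and was also raised by \v{S}krekovski (see \cite{BFJKM}).

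\begin{conjecture}
\label{conj:planar}
All oriented planar graphs are $2$-colourable.
\end{conjecture}

Harutyunyan and Mohar \cite{HM} settled the case in which every directed cycle has length at least five. Li and Mohar \cite{LM} then allowed directed $4$-cycles, and also directed triangles, provided that these all pass through one vertex. Knauer and Valicov \cite{KV} checked the conjecture up to $26$ vertices, and Steiner \cite{St} showed that it is equivalent to its extension to $K_5$-minor-free graphs. The recent proof of Barnette's conjecture \cite{OAI} (see also \cite{Li}) implies it for orientations of Eulerian triangulations. As far as we know, the theorem of Li and Mohar is still the strongest result that restricts only the directed triangles; see \cite{Dr} for a recent account.

Our main result allows arbitrarily many pairwise disjoint directed triangles.

\begin{theorem}
\label{thm:main}
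Let $D$ be an oriented plane graph and let $F$ be a face of $D$. If every directed triangle of $D$ has a vertex incident with $F$, then $D$ is $2$-colourable.
\end{theorem}

The theorem of Li and Mohar follows by taking for $F$ any face at their special vertex. The proof also gives the following.

\begin{corollary}
\label{cor:intersecting}
Every oriented planar graph without two vertex-disjoint directed triangles is $2$-colourable.
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement about undirected graphs. A \emph{bicolouring} is an arbitrary assignment of the colours red and blue to the vertices.

\begin{theorem}
\label{thm:undirected}
Let $F$ be a face of a plane graph $G$. Then $G$ has a bicolouring in which every monochromatic cycle is a triangle with no vertex incident with $F$.
\end{theorem}

Without the condition on $F$, this is a theorem of Thomassen \cite{Th95}. It was rediscovered by Knauer, Rambaud and Ueckerdt \cite{KRU}, who also allow a precoloured triangle. The case of a triangular face, which is all that Corollary \ref{cor:intersecting} needs, is close to these results. What is new is that the face may have any length.

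The proofs in \cite{LM,KRU} take a Tutte path or cycle in the dual graph, and there a vertex of $G$ is protected by letting its dual face be the distinguished face. We need to protect many vertices at once, so we work in $G$ itself and use induction with a precoloured path on three vertices. The contraction step of this induction is modelled on Thomassen's proof of the Tutte path theorem \cite{Th83}, and the treatment of chords follows his proof of $5$-choosability \cite{Th94}.

Two vertices that share no face are not covered by Theorem \ref{thm:main}. For these, it suffices to run the argument of \cite{LM} with a theorem of Thomas and Yu \cite{TY}.

\begin{theorem}
\label{thm:two}
Every oriented planar graph with two vertices that together meet all directed triangles is $2$-colourable.
\end{theorem}

We have neither proved nor disproved Conjecture \ref{conj:planar}. The next observation, which comes from Tutte's non-hamiltonian cubic graph \cite{Tu}, shows that Theorem \ref{thm:undirected} cannot be extended far enough to yield it.

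\begin{proposition}
\label{prop:four}
There is a plane graph with four faces such that every bicolouring has a monochromatic cycle which is longer than a triangle or has a vertex on one of these faces.
\end{proposition}

Section \ref{sec:main} contains the proofs of Theorems \ref{thm:main} and \ref{thm:undirected} and of Corollary \ref{cor:intersecting}, and uses no earlier results. The two remaining statements are proved in Sections \ref{sec:two} and \ref{sec:four}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

A \emph{near-triangulation} is a plane graph whose outer face is bounded by a cycle $C$ and whose other faces are bounded by triangles. Vertices not on $C$ are \emph{interior}. A bicolouring of a near-triangulation is \emph{good} if every monochromatic cycle other than $C$ is a triangle disjoint from $C$. In particular, if a good bicolouring uses both colours on $C$, then no monochromatic cycle meets $C$. A precolouring is \emph{mixed} if it uses both colours.

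\begin{lemma}
\label{lem:glue}
Let $T$ be a triangle in a bicoloured plane graph $G$. Let $G_{\rm in}$ consist of $T$ and everything inside it, and let $G_{\rm out}$ consist of $T$ and everything outside it. Suppose that $G_{\rm in}$ is a near-triangulation on which the bicolouring is good. Then every monochromatic cycle of $G$ either lies in $G_{\rm out}$ or is a triangle with all its vertices strictly inside $T$.
\end{lemma}

\begin{proof}
For cycles contained in $G_{\rm in}$ or $G_{\rm out}$ this is immediate. Any other monochromatic cycle contains a path of length at least two through the inside of $T$, joining two vertices of $T$. Adding the edge of $T$ between its ends gives a monochromatic cycle of $G_{\rm in}$ that meets $T$ and differs from $T$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:extend}
Let $G$ be a near-triangulation with outer cycle $C$, and let $yxz$ be a subpath of $C$. Suppose that $y,x,z$ are precoloured, and that the precolouring is mixed or $C$ is a triangle. Then the precolouring extends to a good bicolouring of $G$ in which every chord of $C$ incident with $x$ has ends of different colours.
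\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. There is nothing to prove if $|V(G)|=3$, so let $|V(G)|\ge4$. In each case below we assume that the earlier cases do not apply.

\paragraph{Case 1: a triangle $T\ne C$ has a vertex inside it.}
Define $G_{\rm in}$ and $G_{\rm out}$ as in Lemma \ref{lem:glue}. Both are smaller than $G$, and $G_{\rm out}$ contains $C$ and all its chords. Extend the precolouring to $G_{\rm out}$ by induction. Then extend the resulting colouring of $T$ to $G_{\rm in}$, again by induction. By Lemma \ref{lem:glue}, the bicolouring of $G$ is good.

\paragraph{Case 2: $C$ has a chord.}
Here $C$ is not a triangle, so the precolouring is mixed. A chord $st$ splits $G$ into smaller near-triangulations $G_1,G_2$ with outer cycles $C_1,C_2$.

If some chord is incident with $x$, choose it as $st$, with $s=x$. Give $t$ the colour opposite to that of $x$, and apply induction to the two parts with the paths $yxt$ and $txz$. Every other chord at $x$ is a chord of $C_1$ or $C_2$, so the condition on chords holds.

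If no chord is incident with $x$, we may assume that $yxz$ is a subpath of $C_1$. Colour $G_1$ by induction. Take a subpath $stt'$ of $C_2$, give $t'$ the colour opposite to that of $t$, and colour $G_2$ by induction.

In both situations, every monochromatic cycle of $G_i$ is a triangle disjoint from $C_i$. A monochromatic cycle contained in neither part would contain an $s$--$t$ path in $G_1-st$, and this path would form a monochromatic cycle with $st$. Hence the bicolouring is good.

\medskip
From now on $C$ has no chords, so the condition on chords is vacuous for $G$. If $y$ and $z$ have one colour and $x$ has the other, put $v=y$. Otherwise put $v=x$. By symmetry, assume that $v$ is red. Let $u,u'$ be the neighbours of $v$ on $C$, with $u=x$ when $v=y$.

\paragraph{Case 3: $v=y$, and there is a path $yqt$ with $q$ interior and $t\in V(C)\setminus\{u,y,u'\}$.}
This path splits $G$ into near-triangulations $G_1$ and $G_2$, where $G_1$ contains $x$ and $z$ but not $u'$, and $G_2$ contains $u'$ but not $x$. As $C$ has no chords, $y$ and $t$ are not adjacent. Let $G_1^+$ be obtained from $G_1$ by adding the edge $yt$ so that $yqt$ bounds an inner face. The outer cycle of $G_1^+$ contains $t$ and the path $yxz$. Colour $G_1^+$ by induction. The triangle $yqt$ is not monochromatic, so by induction the colouring of the path $yqt$ extends to a good bicolouring of $G_2$.

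A monochromatic cycle contained in $G_1$ or $G_2$ is a triangle disjoint from $C$. Any other monochromatic cycle meets $\{y,q,t\}$ in exactly two vertices and joins them by a path of length at least two in $G_1$. Together with an edge of the triangle $yqt$, this path forms a monochromatic cycle of $G_1^+$ through $y$ or $t$, which is impossible.

\paragraph{Case 4: none of the above.}
Let $u,q_1,\dots,q_k,u'$ be the neighbours of $v$ in their order around $v$, and put $Q=\{q_1,\dots,q_k\}$. Since $C$ has no chords and $|V(G)|\ge4$, we have $k\ge1$ and all vertices of $Q$ are interior. By Case 1, two vertices in the list $u,q_1,\dots,q_k,u'$ are adjacent only if they are consecutive or are $u$ and $u'$.

Call a vertex $w\notin Q\cup\{v\}$ \emph{double} if it has at least two neighbours in $Q$. The vertices $u,u'$ are not double, so no double vertex is adjacent to $v$. By Case 3,
\begin{equation}
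\label{eq:boundary}
\text{a double vertex can lie on $C$ only if $v=x$.}
\end{equation}
If $q_i$ and $q_j$ are the first and last neighbours in $Q$ of a double vertex $w$, we associate with $w$ the closed disc bounded by the cycle $vq_iwq_j$. By planarity, any two of these discs are nested or have disjoint interiors. Every face $vq_iq_{i+1}$ lies in one of them, because the third vertex of the other face at the edge $q_iq_{i+1}$ is double. The maximal discs are therefore bounded by cycles
\[
va_{s-1}w_sa_s \qquad (s=1,\dots,m),
\]
where $q_1=a_0,a_1,\dots,a_m=q_k$ occur in this order in $Q$ and $w_1,\dots,w_m$ are distinct. (If $k=1$, then $m=0$.) Let $L_s$ be the subgraph of $G$ in the $s$th closed disc. It is a near-triangulation, and it is smaller than $G$ because it does not contain $u$.

Obtain $G_0$ from $G$ by deleting all vertices and edges in the interiors of these discs, and put $A=\{a_0,\dots,a_m\}$. By construction,
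\begin{equation}
\label{eq:G0}
\begin{minipage}{0.85\textwidth}
$A$ is independent in $G_0$. Apart from $v$, only $w_1,\dots,w_m$ have two or more neighbours in $A$ in $G_0$, and the neighbours of $w_s$ in $A$ are exactly $a_{s-1}$ and $a_s$.
\end{minipage}
\end{equation}
In $G_0$, contract the edges $va_0,\dots,va_m$ to a single vertex $v'$. Parallel edges arise only between $v'$ and $u,u',w_1,\dots,w_m$. They come in pairs that bound faces, and we keep one edge of each pair. The result is a near-triangulation $G'$, smaller than $G$, whose outer cycle $C'$ is $C$ with $v$ replaced by $v'$.

Precolour $v'$ \emph{blue}, and let the two vertices of $\{y,x,z\}\setminus\{v\}$ keep their colours. This precolouring is mixed: if $v=y$ then $z$ is red, and if $v=x$ then $y$ and $z$ are not both blue. Extend it to $G'$ by induction. Then no monochromatic cycle of $G'$ meets $C'$. Moreover, if $w_s$ lies on $C$, then by \eqref{eq:boundary} the edge $v'w_s$ is a chord of $C'$ at the middle vertex of the precoloured path. Hence
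\begin{equation}
\label{eq:red}
\text{every $w_s$ that lies on $C$ is red.}
\end{equation}
Now colour $G_0$ by making $v$ red and $A$ blue, and giving every other vertex its colour in $G'$.

\medskip\noindent
\emph{Claim. For each $s$, the colouring of the cycle $va_{s-1}w_sa_s$ extends to $L_s$ so that
\begin{itemize}
\item[\rm(a)] every monochromatic cycle of $L_s$ is a triangle disjoint from $C$, and
\item[\rm(b)] $L_s$ contains no red path from $v$ to $w_s$.
\end{itemize}}

Write $a,w,a'$ for $a_{s-1},w_s,a_s$. The only vertices of $L_s$ that can lie on $C$ are $v$ and $w$.

Suppose that $w$ is red. Add the edge $vw$ to $L_s$ so that $va'w$ bounds an inner face and $vaw$ is the outer cycle. Apply induction with $v,w$ red and $a$ blue. No monochromatic cycle of the resulting bicolouring contains $v$ or $w$, and all monochromatic cycles are triangles. This gives (a) and (b). It also shows that $a'$ is blue, as required, since otherwise $va'w$ would be red.

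Suppose that $w$ is blue. Then (b) is trivial, and $w\notin V(C)$ by \eqref{eq:red}. If $a$ and $a'$ are adjacent, then by Case 1 the graph $L_s$ consists of the two triangles $vaa'$ and $awa'$, and (a) holds. Otherwise, let $t$ be the third vertex of the inner face of $L_s$ at the edge $aw$. Then $t$ is an interior vertex of $L_s$, and by Case 1 it is the only common neighbour of $a$ and $w$ in $L_s$. Contract $aw$ to a vertex $b$ and delete one of the two edges $bt$. This gives a near-triangulation with outer cycle $vba'$. Colour it by induction, with $v$ red and $b,a'$ blue, and transfer the colouring to $L_s$. A monochromatic cycle of $L_s$ containing $a$ or $w$, other than the triangle $awt$, would yield a monochromatic cycle through $b$, and there is none. Every monochromatic cycle avoiding $a$ and $w$ is a cycle of the contracted graph, hence a triangle avoiding $v$. Thus (a) holds, and the claim is proved.

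\medskip
Colour each $L_s$ as in the claim. To see that the resulting bicolouring of $G$ is good, let $Z\ne C$ be a monochromatic cycle. By (a), we may assume that $Z$ is not contained in any $L_s$.

Suppose that $Z$ is red. The only red vertices on the outer cycle of $L_s$ are $v$ and possibly $w_s$, so by (b) the cycle $Z$ uses no edge of $L_s$. Hence $Z$ lies in $G_0-A$. If $v\notin V(Z)$, then $Z$ is a cycle of $G'$ and so is a triangle disjoint from $C$. If $v\in V(Z)$, then $u$ and $u'$ are red. This is possible only if $v=x$ and the precolouring is not mixed, so $C$ is the triangle $xyz$. As $Z\ne C$, the path $Z-x$ and the edge $yz$ form a red cycle of $G'$ that meets $C'$, a contradiction.

Suppose that $Z$ is blue. Let $L$ be the union of the vertex $a_0$ and the graphs $L_s-v$. Consecutive graphs $L_s-v$ share a single vertex and the others are disjoint, so every cycle of $L$ lies in some $L_s$. Therefore $Z$ has an edge outside $L$. If $Z$ has at most one vertex in $L$, then it corresponds to a blue cycle of the same length in $G'$, and so is a triangle disjoint from $C$. Otherwise $Z$ contains a path $R$ with distinct ends in $A\cup\{w_1,\dots,w_m\}$ and with no edge and no internal vertex in $L$. By \eqref{eq:G0}, the path $R$ has length at least three if both its ends are in $A$, and at least two if exactly one is. Take the image of $R$ in $G'$, and add the edge $v'w_s$ for each end $w_s$ of $R$. We obtain a blue cycle of $G'$ through $v'$, a contradiction.
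\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undirected}]
We may assume that $G$ has at least three vertices. Place a new vertex $r$ in $F$, join it to every vertex incident with $F$, and add edges to obtain a triangulation. Now delete $r$, and redraw the graph so that the face which contained $r$ is the outer face. The result is a near-triangulation that contains $G$ and whose outer cycle contains all vertices incident with $F$. Apply Lemma \ref{lem:extend} with any mixed precolouring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:undirected} to the underlying graph of $D$. Every monochromatic cycle is a triangle with no vertex incident with $F$, and by hypothesis no such triangle is directed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intersecting}]
By Theorem \ref{thm:main}, we may assume that there is a directed triangle $T$. Extend the underlying graph to a triangulation and give $T$ a mixed precolouring. Apply Lemma \ref{lem:extend} to both sides of $T$, each redrawn with outer cycle $T$. By Lemma \ref{lem:glue}, every monochromatic cycle is a triangle disjoint from $T$, and hence is not directed.
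\end{proof}

\section{Proof of Theorem \ref{thm:two}}
\label{sec:two}

Let $P$ be a cycle in a graph $H$. A \emph{$P$-bridge} is either a chord of $P$, or a component of $H-V(P)$ together with the edges joining it to $P$ and their ends. Its \emph{attachments} are its vertices on $P$. We use the following part of a theorem of Thomas and Yu.

\begin{theorem}[Thomas and Yu \cite{TY}]
\label{thm:TY}
Let $C_1$ and $C_2$ be two facial cycles of a $2$-connected plane graph $H$. Then $H$ has a cycle $P$ such that every $P$-bridge has at most three attachments, and every $P$-bridge containing an edge of $C_1\cup C_2$ has at most two attachments.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $r_1,r_2$ be the two vertices. Extend the underlying graph to a triangulation $G$ of the sphere with at least four vertices. Its dual $H$ is cubic and $3$-connected. Apply Theorem \ref{thm:TY} to the facial cycles $C_1,C_2$ of $H$ that correspond to $r_1,r_2$. Colour the vertices of $G$ red on one side of $P$ and blue on the other.

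Let $K$ be a component of $H-V(P)$. Since $H$ is $3$-connected, the bridge containing $K$ has exactly three attachments, and so it has no edge of $C_1\cup C_2$. Since $H$ is cubic, exactly three edges leave $K$. They are dual to a triangle $T_K$ of $G$, which bounds the closed disc $\Delta_K$ formed by the faces of $G$ in $K$. These discs have disjoint interiors, and none of them contains $r_1$ or $r_2$.

A monochromatic cycle of $G$ is dual to a minimal edge-cut of $H$ that has no edge of $P$. One side of this cut is connected and disjoint from $P$, so the cycle lies in some $\Delta_K$. Thus, once the interiors of all the discs are removed, every monochromatic cycle is one of the triangles $T_K$. Restore the discs one at a time, each with a good bicolouring that extends the colouring of $T_K$, as given by Lemma \ref{lem:extend}. By Lemma \ref{lem:glue}, every monochromatic cycle of $G$ is then a triangle contained in some $\Delta_K$. Such a triangle avoids $r_1$ and $r_2$, so it is not directed.
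\end{proof}

\section{Proof of Proposition \ref{prop:four}}
\label{sec:four}

Let $J$ be the following triangulation, which is dual to Tutte's fragment \cite{Tu}. Start with a cycle $c_1c_2c_3c_4c_5$ and a vertex $z$ adjacent to all its vertices. Add adjacent vertices $x,y$, joining $x$ to $c_5,c_1$ and $y$ to $c_2,c_3,c_4$. Finally, add a vertex $p$ adjacent to $x,y,c_1,c_2$ and a vertex $q$ adjacent to $x,y,c_4,c_5$. Note that $zc_1c_5$ bounds a face.

Consider a bicolouring of $J$ in which every monochromatic cycle is a triangle avoiding $\{x,y,z,c_1,c_5\}$. We claim that $x$ and $y$ have different colours. Suppose that both are red. Then $p$ and $q$ are blue. The cycles $pc_1c_2$ and $xc_1c_2y$ show that $c_1$ and $c_2$ have different colours, and similarly so do $c_4$ and $c_5$. As the $5$-cycle is odd, one of the edges $c_2c_3$, $c_3c_4$, $c_5c_1$ is monochromatic. Each of them forms a triangle with $x$ or $y$, so this edge is blue, and therefore $z$ is red. The red vertex in $\{c_1,c_2\}$ and the red vertex in $\{c_4,c_5\}$ are each adjacent to $z$ and to one of $x,y$. This gives a red cycle through $z$ and proves the claim.

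Now take a triangle $T$ and, for each of its edges, draw a copy of $J$ outside $T$ with $xy$ identified with that edge. As the four faces, take the inside of $T$ and the three copies of $zc_1c_5$. If every monochromatic cycle of some bicolouring were a triangle avoiding these faces, then by the claim the three vertices of $T$ would have pairwise different colours, which is impossible. \qed

\end{document}
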